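# A short proof that the motive of an affine quadric determines the form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann and Vishik proved that a quadratic form $q$ is determined by the mod 2 motive of the affine quadric $\{q=1\}$. We deduce this from Springer's theorem, the Cassels–Pfister subform theorem and general properties of Voevodsky's category. Motives of projective quadrics are not used.

## 1. Introduction

Fields have characteristic different from 2, and quadratic forms are nondegenerate. The form of dimension 0 is allowed. We write $A_q$ for the smooth affine quadric $\{q=1\}$, and $M(X)$ for the Voevodsky motive of a smooth variety $X$.

**Theorem** (Bachmann–Vishik [BV, Theorem 2.1]). *For quadratic forms $p,q$ over a field $k$, the following are equivalent:*

1. $p\cong q$;
2. $M(A_p)\cong M(A_q)$ *in* $\mathrm{DM}(k)$;
3. $M(A_p)\cong M(A_q)$ *in* $\mathrm{DM}(k;\mathbb Z/2)$.

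**Previous proofs.** There are two proofs in [BV], and I know of no other. The subsequent work [Vi] quotes the theorem from there. Both proofs first recover the Witt indices of $q$ and $q\perp\langle-1\rangle$ over all extensions of $k$.

- The first does this with Rost's nilpotence theorem, motives of Čech simplicial schemes and Vishik's results on motives of projective quadrics.
- The second uses Bachmann's generalised geometric fixed point functors [Ba] and Rost's decomposition of the motive of an isotropic quadric.

Both then use Vishik's criterion for motivic equivalence and Izhboldin's theorem [Iz] that motivically equivalent forms of odd dimension are similar. They finish with an argument on discriminants and Knebusch's generic splitting tower.

**What is new.** The proof below gives the full theorem and uses none of these tools. Zero-cycles on $A_q$ detect whether $q$ represents 1 and whether $q$ is isotropic. The subform theorem then lets us make any counterexample isotropic by extending the field. Cancelling a hyperbolic plane gives a smaller counterexample.

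The argument also proves a stronger statement (§5): the form is determined by knowing which of certain motivic homology and cohomology groups vanish over extensions of $k$.

**Credit for the ingredients.** The formula of Lemma 1 is due to Bachmann [Ba, Lemma 34]. We prove it directly, using a decomposition familiar in $\mathbb A^1$-homotopy theory (compare [ADØ]). The parity argument in Lemma 2 is standard in the study of zero-cycles on quadrics (compare [Sw]). Lemma 3 is a classical type of application of the subform theorem. That type of argument, combined with induction through function fields, goes back at least to [Iz]. All three lemmas are proved in full.

## 2. Standard facts

### Quadratic forms

Let $\mathbb H$ be the hyperbolic plane $xy$. We freely use Witt decomposition and Witt cancellation. We also use that $q$ represents 1 if and only if $q\perp\langle-1\rangle$ is isotropic. Beyond this we need two textbook theorems.

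**Springer's theorem** [La, VII.2.7]. *An anisotropic form stays anisotropic over every finite extension of odd degree.*

The perfect closure of $k$ is a union of such extensions. Applying the theorem to the anisotropic part of $p\perp-q$ shows that *non-isometric forms stay non-isometric over the perfect closure.*

**Subform theorem** (Cassels–Pfister; [EKM, Theorem 22.5]). *Let $\varphi,\delta$ be anisotropic forms with $\dim\varphi\ge2$, and let $k(\varphi)$ be the function field of the projective quadric $\{\varphi=0\}$. Suppose that $\delta$ becomes hyperbolic over $k(\varphi)$. If $a$ and $b$ are nonzero values of $\varphi$ and $\delta$ respectively, then $ab\varphi$ is isometric to a subform of $\delta$.*

### Motives

From now on motives have coefficients in $\mathbb Z/2$. Put
$$T=M(\operatorname{Spec}k),\qquad N\{i\}=N(i)[2i],\qquad \mathrm{Ch}=\mathrm{CH}/2.$$
For any extension $E/k$, base change is a triangulated functor taking $M(X)$ to $M(X_E)$. This is all we use over imperfect fields. For $k$ perfect and $X$ smooth we use the following general facts.

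**(M1) Homotopy invariance and cancellation** [MVW, Lecture 14], [Vo]. The projection $M(X\times\mathbb A^1)\to M(X)$ is an isomorphism. The functor $N\mapsto N\{1\}$ is fully faithful. In particular, it does not matter whether we work with effective motives or invert the Tate twist.

**(M2) Cohomology** [MVW, Lectures 3, 4, 14, 19]. We have $\operatorname{Hom}(M(X),T\{i\})=\mathrm{Ch}^i(X)$, and the structure map $M(X)\to T$ corresponds to $[X]\in\mathrm{Ch}^0(X)$. The group $\operatorname{Hom}(T\{i\},T\{j\})$ is nonzero exactly when $i=j$, and $\operatorname{Hom}(T\{i\},T\{j\}[1])=0$ for all $i,j$.

**(M3) Homology** [MVW, Proposition 14.18]. The group $\operatorname{Hom}(T[j],M(X))$ is the $j$-th Suslin homology of $X$ mod 2. So $\operatorname{Hom}(T,M(X)[1])=0$, and $\operatorname{Hom}(T,M(X))$ is generated by the closed points of $X$. The structure map sends a closed point to its degree in $\operatorname{Hom}(T,T)=\mathbb Z/2$.

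**(M4) Purity** [Dé, §1.2]. Let $f:X\to\mathbb A^1$ be a function whose zero scheme $Z$ is a smooth divisor, possibly empty. Let $U=X\setminus Z$, and let $M(X/U)$ be the motive of the two-term complex $[U]\to[X]$. Then the map $M(X/U)\to M(\mathbb A^1/\mathbb G_m)$ induced by $f$ is isomorphic to the twisted structure map $M(Z)\{1\}\to T\{1\}$.

## 3. Three lemmas

In this section $k$ is perfect. The *reduced motive* $R(q)$ is the fibre of the structure map of $A_q$, so there is a distinguished triangle
$$R(q)\to M(A_q)\to T\to R(q)[1].\tag{1}$$
For example, $R(0)=T[-1]$ because $A_0$ is empty. Likewise $R(\langle1\rangle)=T$ because $A_{\langle1\rangle}$ consists of two rational points.

**Lemma 1.** *For every form $r$ we have $R(r\perp\mathbb H)\cong R(r)\{1\}$.*

*Proof.* Let $X=A_{r\perp\mathbb H}=\{r(z)+xy=1\}$. The zero scheme $Z$ of the function $x$ and its complement $U$ are
$$Z=A_r\times\mathbb A^1,\qquad U\cong\mathbb A^{\dim r}\times\mathbb G_m,\tag{2}$$
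where on $U$ we solve for $y$. The function $x$ induces a morphism of triangles
$$\begin{array}{ccccc}
M(U)&\to&M(X)&\to&M(X/U)\\
\downarrow&&\downarrow&&\downarrow\\
M(\mathbb G_m)&\to&M(\mathbb A^1)&\to&M(\mathbb A^1/\mathbb G_m).
\end{array}$$
This diagram comes from a commutative square of schemes, so the fibres of the vertical arrows form a distinguished triangle. The left arrow is an isomorphism by (M1). Hence the other two arrows have isomorphic fibres.

Since $M(\mathbb A^1)=T$, the fibre of the middle arrow is $R(r\perp\mathbb H)$. Since $M(Z)=M(A_r)$, the fibre of the right arrow is $R(r)\{1\}$ by (M4). ∎

**Lemma 2.** *Let $q$ be a form of dimension $n$.*

*(a) The form $q$ represents 1 if and only if $\operatorname{Hom}(T,R(q)[1])=0$.*

*(b) Suppose that $q$ represents 1. Then $q$ is isotropic if and only if $\operatorname{Hom}(R(q),T\{n-1\})=0$.*

*Proof.* (a) By (1) and (M3), the group is the cokernel of the degree map from zero-cycles on $A_q$ to $\mathbb Z/2$. It vanishes exactly when $A_q$ has a closed point of odd degree. By Springer's theorem for $q\perp\langle-1\rangle$, this happens exactly when $q$ represents 1.

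(b) If $n=1$, then $R(q)=T$ and both conditions fail. Let $n\ge2$. A rational point of $A_q$ splits (1), so by (M2) the group is $\mathrm{Ch}^{n-1}(A_q)=\mathrm{Ch}_0(A_q)$.

Suppose that $q$ is anisotropic. The complement of $A_q$ in its projective closure is the quadric $\{q=0\}$. By Springer's theorem, all its closed points have even degree. By the localization sequence, the degree mod 2 is therefore well defined on $\mathrm{Ch}_0(A_q)$. It is nonzero on a rational point, so $\mathrm{Ch}_0(A_q)\neq0$.

Suppose that $q$ is isotropic. Write $q\cong r\perp\mathbb H$ and decompose $A_q$ as in (2). The group $\mathrm{Ch}_0$ vanishes for any product $Y\times\mathbb A^1$, and hence for its open subschemes. Thus $\mathrm{Ch}_0(Z)=\mathrm{Ch}_0(U)=0$, and localization gives $\mathrm{Ch}_0(A_q)=0$. ∎

**Lemma 3.** *Let $\varphi\not\cong\psi$ be anisotropic forms of the same dimension $m$ with a common nonzero value. Then there is a perfect field $E\supset k$ such that $\varphi_E$ is isotropic and $\varphi_E\not\cong\psi_E$.*

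*Proof.* The hypotheses force $m\ge2$. We take $E$ to be the perfect closure of $k(\varphi)$. Then $\varphi_E$ is isotropic, and it suffices to show that $\varphi$ and $\psi$ are not isometric over $k(\varphi)$.

Let $\delta$ be the anisotropic part of $\varphi\perp-\psi$. We have $\dim\delta>0$ because $\varphi\not\cong\psi$, and $\dim\delta<2m$ because of the common value. The form $\varphi\perp-\delta$ is Witt equivalent to $\psi$ and has larger dimension, so it is isotropic. Hence the anisotropic forms $\varphi$ and $\delta$ have a common nonzero value.

Suppose that $\varphi$ and $\psi$ become isometric over $k(\varphi)$. Then $\delta$ becomes hyperbolic there. The subform theorem with $a=b$ gives $\delta\cong\varphi\perp\rho$, where $\dim\rho<m$. So the anisotropic form $\psi$ is Witt equivalent to the form $-\rho$ of smaller dimension. This is impossible. ∎

## 4. Proof of the theorem

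The implications 1 ⇒ 2 ⇒ 3 are clear. Assume condition 3. Passing to the perfect closure, we may suppose that $k$ is perfect.

**Passing to reduced motives.** By (M2), the dimension of $\operatorname{Hom}(M(A_q),T)$ is the number of connected components of $A_q$. This number is 0 if $q=0$, it is 2 if $q\cong\langle1\rangle$, and it is 1 otherwise. It is the same for $p$ and $q$, so in the first two cases we are done.

In the third case, the structure maps are the only nonzero maps from $M(A_p)$ and $M(A_q)$ to $T$. The given isomorphism therefore commutes with them, and $R(p)\cong R(q)$.

**Equality of dimensions.** Over an algebraic closure, $q$ is $w\mathbb H$ or $\langle1\rangle\perp w\mathbb H$. By Lemma 1,
$$R(q_{\bar k})\cong\begin{cases}T\{w\}[-1]&\text{if }\dim q=2w,\\ T\{w\}&\text{if }\dim q=2w+1.\end{cases}\tag{3}$$
These objects are pairwise non-isomorphic by (M2). So $R(p)\cong R(q)$ implies $\dim p=\dim q$.

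**Descent on the dimension.** Call a pair of forms $p,q$ over a perfect field a *counterexample* if $R(p)\cong R(q)$ but $p\not\cong q$. It remains to show that there are none. Suppose there is one, and choose it with $n=\dim p=\dim q$ minimal over all perfect fields. The condition $R(p)\cong R(q)$ persists under field extension.

*Step 1: we may assume that both forms represent 1.* By Lemma 2(a), either both do or neither does. If neither does, then $q\perp\langle-1\rangle$ and $p\perp\langle-1\rangle$ are anisotropic and non-isometric, and both represent $-1$. Lemma 3 gives an extension over which $p,q$ is still a counterexample and $q$ represents 1. By Lemma 2(a), $p$ represents 1 there too.

*Step 2: we may assume that both forms are isotropic.* By Step 1 and Lemma 2(b), either both are isotropic or neither is. If neither is, apply Lemma 3 to $q$ and $p$, which have the common value 1. It gives an extension over which $p,q$ is still a counterexample and $q$ is isotropic. By Lemma 2(b), $p$ is isotropic there too.

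*Step 3: cancel a hyperbolic plane.* Write $p\cong p_0\perp\mathbb H$ and $q\cong q_0\perp\mathbb H$. Then $p_0\not\cong q_0$. Lemma 1 gives $R(p_0)\{1\}\cong R(q_0)\{1\}$, so $R(p_0)\cong R(q_0)$ by (M1). This is a counterexample of dimension $n-2$, contradicting minimality. ∎

## 5. A refinement

The argument needs much less than an isomorphism of motives. For a form $q$ over a perfect field, put
$$I(q)=\{i\ge0:\operatorname{Hom}(T\{i\},R(q)[1])\ne0\},$$
$$J(q)=\{i\ge0:\operatorname{Hom}(R(q),T\{i\})\ne0\}.$$

**Proposition.** *Let $p,q$ be forms over $k$. If $I(p_E)=I(q_E)$ and $J(p_E)=J(q_E)$ for every perfect field $E\supset k$, then $p\cong q$.*

*Proof.* We may assume that $k$ is perfect. By (3) and (M2), the pair $(I,J)$ over $\bar k$ is $(\{w\},\emptyset)$ for a form of dimension $2w$, and $(\emptyset,\{w\})$ for a form of dimension $2w+1$. Hence $\dim p=\dim q$.

Now repeat the descent of §4, with the present hypothesis in place of $R(p)\cong R(q)$. This hypothesis also persists under field extension. Steps 1 and 2 are unchanged, because Lemma 2 only asks whether $0\in I$ and whether $n-1\in J$.

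For Step 3, Lemma 1 and (M1) show that, for $i\ge0$, we have $i\in I(r)$ if and only if $i+1\in I(r\perp\mathbb H)$. The same holds for $J$. So the hypothesis passes from $p,q$ to $p_0,q_0$. ∎
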